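\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf 1}
\newcommand{\norm}[1]{\big\Vert#1\big\Vert}
\newcommand{\seq}[1]{\langle#1\rangle}

\title{Sharp global $L^p$ hypoelliptic estimates for the linearized Boltzmann operator without angular cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global maximal hypoelliptic estimates for the linearized inhomogeneous Boltzmann operator without angular cutoff in every space $L^p_vL^q_x$ with $1<p,q<\infty$, for all $0<s<1$ and $\gamma>-3$. This extends the $L^2$ theorem of Alexandre, H\'erau and Li, with a larger velocity weight on the spatial derivatives. The fractional orders and their weights are optimal, and so is the range of spaces: the estimate fails when $p$ or $q$ is $1$ or $\infty$, and a Besicovitch construction shows that it fails in $L^q_xL^p_v$ whenever $p\neq q$. The proof combines a positivity argument, an anisotropic freezing of the Carleman kernel, and transference from the Galilean group.
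\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the linearized inhomogeneous Boltzmann operator without angular cutoff
\[
\cP=v\cdot\D_x-\cL ,
\]
acting on functions of $(x,v)\in\R^3\times\R^3$. Alexandre, H\'erau and Li \cite{AHL} proved a global hypoelliptic estimate for $\cP$ in $L^2$ and suggested that its exponents are optimal. We determine the best exponents, and all the mixed Lebesgue spaces in which the estimate holds. The main inequality is Theorem \ref{thmain}. After describing the model, we state the results, compare them with earlier work, and explain the method.

\subsection{Model and notations}

The collision operator in the Boltzmann equation $\D_tF+v\cdot\D_xF=Q(F,F)$ is
\[
Q(G,F)(v)=\int_{\R^3}\int_{\mathbb S^2}B\,\big(G'_*F'-G_*F\big)\,d\sigma\,dv_* .
\]
Here $F'=F(v')$, $G_*=G(v_*)$, $G'_*=G(v'_*)$, and
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,\qquad \cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma .
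\]
As in \cite{AHL}, we take $B=|v-v_*|^\gamma b(\cos\theta)$, where $b$ is measurable, vanishes for $\theta>\pi/2$, and satisfies
\[
c_b^{-1}\theta^{-1-2s}\le\sin\theta\, b(\cos\theta)\le c_b\,\theta^{-1-2s}\quad(0<\theta\le\pi/2),\qquad 0<s<1,\quad\gamma>-3 .
\]
Singular integrals are principal values. Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and fix $0<\kappa<1$. The substitution $F=\mu+\mu^\kappa f$ leads to
\begin{equation}\label{defL}
\cL=\cL_1+\cL_2,\qquad \cL_1f=\mu^{-\kappa}Q(\mu,\mu^\kappa f),\qquad \cL_2f=\mu^{-\kappa}Q(\mu^\kappa f,\mu).
\end{equation}
The usual choice, and that of \cite{AHL}, is $\kappa=1/2$. We also consider $\widetilde\cP=\D_t+\cP$.

\subsubsection{Notations}
We write $\seq v=(1+|v|^2)^{1/2}$, $D=-i\D$, and
\[
\nu(v)=\seq v^{\gamma+2s},\qquad \beta=\frac{2s}{1+2s}.
\]
The variables dual to $t,x,v$ are $\tau,\xi,\eta$. The operator $\seq{v\wedge D_v}^{m}$ has classical symbol $\seq{v\wedge\eta}^m$. Differences in velocity are $d_hf(v)=f(v+h)-f(v)$ and $\Delta_h=d_h+d_{-h}$.

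The stationary and time dependent problems are treated together. We set either
\[
\cT=v\cdot\D_x,\quad X=L^q(\R^3_x),\qquad\text{or}\qquad \cT=\D_t+v\cdot\D_x,\quad X=L^q(\R^4_{t,x}),
\]
and $\Vert\cdot\Vert$ is the norm of $L^p(\R^3_v;X)$. In the first case this space is written $L^p_vL^q_x$: the norm in $x$ is taken first.

For $y\in\R^3$ let $T_y=(I+y\otimes y)^{-1/2}$. This matrix is the identity on $y^\perp$ and divides by $\seq y$ along $y$. Thus $\det T_y=\seq y^{-1}$ and
\begin{equation}\label{Ty}
|h|_y^2:=|T_y^{-1}h|^2=|h|^2+(y\cdot h)^2,\qquad \seq y^2|T_y\eta|^2=|\eta|^2+|y\wedge\eta|^2 .
\end{equation}
Given a nonzero $\chi\in C_0^\infty(\R^3)$ with $\chi\geq0$, put $\chi_y(v)=\chi(v-y)$ and, for $0\le m\le2$,
\begin{equation}\label{defN}
\Vert g\Vert_{m,y}=\norm{\seq{T_yD_v}^mg},\qquad N_m(f)=\Big(\int_{\R^3}\nu(y)^p\,\Vert\chi_yf\Vert_{m,y}^p\,dy\Big)^{1/p}.
\end{equation}
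The constants in $\lesssim$ and $\approx$ may depend on $s,\gamma,b,\kappa,p,q$, on the exponents of the weights and on fixed cutoff functions. They never depend on $f$ or on the centre $y$.

\subsection{Main results and bibliographic comments}

\begin{thm}\label{thmain}
Let $1<p,q<\infty$ and $l\in\R$. For all $f\in\cS(\R^3_x\times\R^3_v)$,
\begin{equation}\label{main}
\begin{split}
&\norm{\seq v^\gamma\seq{D_v}^{2s}f}+\norm{\seq v^\gamma\seq{v\wedge D_v}^{2s}f}+\norm{\seq v^{\gamma+2s}f}+\norm{v\cdot\D_xf}\\
&\qquad+\norm{\seq v^{\frac{\gamma+2s}{1+2s}}|D_x|^{\beta}f}+\norm{\seq v^{\frac{\gamma}{1+2s}}|v\wedge D_x|^{\beta}f}
\ \lesssim\ \norm{\cP f}+\norm{\seq v^lf}.
\end{split}
\end{equation}
If $l\le\gamma+2s$, the right-hand side is equivalent to $\norm{v\cdot\D_xf}+N_{2s}(f)$.
\end{thm}

In the time dependent version the weight on $|D_x|^\beta$ is smaller.

\begin{thm}\label{thtime}
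Let $1<p,q<\infty$ and $l\in\R$. For all $f\in\cS(\R_t\times\R^3_x\times\R^3_v)$,
\begin{equation}\label{maint}
\begin{split}
&\norm{\seq v^\gamma\seq{D_v}^{2s}f}+\norm{\seq v^\gamma\seq{v\wedge D_v}^{2s}f}+\norm{\seq v^{\gamma+2s}f}+\norm{\seq v^{\frac{\gamma-2s}{1+2s}}|D_t|^\beta f}\\
&\qquad+\norm{\seq v^{\frac{\gamma}{1+2s}}|D_x|^{\beta}f}+\norm{\seq v^{\frac{\gamma}{1+2s}}|v\wedge D_x|^{\beta}f}
\ \lesssim\ \norm{\widetilde\cP f}+\norm{\seq v^lf}.
\end{split}
\end{equation}
If $l\le\gamma+2s$, the right-hand side is equivalent to $\norm{(\D_t+v\cdot\D_x)f}+N_{2s}(f)$.
\end{thm}

The next two theorems show that neither the exponents nor the range of spaces can be improved.

\begin{thm}\label{thopt}
Let $1<p,q<\infty$ and $l\le\gamma+2s$. Consider a term $\Vert\seq v^k\Lambda^mf\Vert$ of \eqref{main} or \eqref{maint}, where $\Lambda$ is one of $\seq{D_v}$, $\seq{v\wedge D_v}$, $|D_x|$, $|v\wedge D_x|$, $|D_t|$. The bound for this term becomes false if $m$ is increased, whatever $k$ is. It also becomes false if $m$ is kept and $k$ is increased. The exponent in $\Vert\seq v^{\gamma+2s}f\Vert$ cannot be increased either.
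\end{thm}

\begin{thm}\label{thspaces}
Let $1\le p,q\le\infty$ and $l\in\R$.
\begin{enumerate}
\item[(i)] Estimate \eqref{main} holds in $L^p_vL^q_x$ if and only if $1<p,q<\infty$.
\item[(ii)] Estimate \eqref{main} holds in $L^q_xL^p_v$ if and only if $1<p=q<\infty$.
\end{enumerate}
\end{thm}

The closest earlier results are Theorems 1.1 and 1.3 of \cite{AHL}, which concern $p=q=2$ and $\kappa=1/2$. In both of them the full spatial derivative carries the weight $\seq v^{\gamma/(1+2s)}$. Our results show that this weight is optimal for $\widetilde\cP$, and that for $\cP$ it can be multiplied by $\seq v^\beta$ and by no higher power. In $L^2$ this additional factor can also be extracted from the estimates of \cite{AHL}, by the interpolation at the end of Subsection \ref{sechypo}. The main work here is to leave $L^2$ and to prove sharpness.

\begin{rem}\label{rembracket}
The statements in \cite{AHL} have $\seq{D_x}$ and $\seq{v\wedge D_x}$ in place of $|D_x|$ and $|v\wedge D_x|$. This adds the term $\Vert\seq v^{\gamma/(1+2s)}f\Vert$ to the left-hand side. If $\gamma+2s\ge-1$, which covers all inverse power laws, then $\gamma/(1+2s)\le\gamma+2s$ and our estimates control this term. If $\gamma+2s<-1$ and $l\le\gamma+2s$, it cannot be controlled, by the last assertion of Theorem \ref{thopt}. In that range the homogeneous derivatives are necessary.
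\end{rem}

The $L^2$ coercivity of $\cL$ was studied by Mouhot and Strain \cite{MS}, and its sharp form is due to Gressman and Strain \cite{GS} and to Alexandre, Morimoto, Ukai, Xu and Yang \cite{AMUXY}. For kinetic hypoellipticity we refer to Bouchut \cite{Bou}, and to H\'erau and Pravda-Starov \cite{HP} for Landau-type operators.

For $p\ne2$, the maximal estimates known to us concern model operators. Chen and Zhang \cite{CZ} and Huang, Menozzi and Priola \cite{HMP} treated $\D_t+v\cdot\D_x+|D_v|^{2s}$ and related operators in $L^p$. Niebel \cite{Nie} allowed a variable density, and Auscher and Niebel \cite{AN} developed the associated Sobolev scale. For local diffusion, mixed norms were considered by Dong and Yastrzhembskiy \cite{DY} and by Hirao \cite{Hir}. These models are uniformly elliptic in $v$, so they do not describe the large velocity behaviour of $\cP$. For the non-cutoff equation, Deng and Sakamoto \cite{DS} recently proved hypoelliptic estimates of negative order in $v$, with a view to uniqueness. To our knowledge, \cite{AHL} has remained the best global maximal estimate for $\cP$ itself.

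\subsection{Further comments and methodology}

\emph{On the scope of the estimates.} Like those of \cite{AHL}, our estimates are a priori inequalities for Schwartz functions. The kernel of $\cL$ is absorbed in $\Vert\seq v^lf\Vert$, and we do not discuss hypocoercivity. Polynomially weighted perturbations, which correspond to $\kappa=0$, are not covered.

\medskip
\emph{On the gain of weight.} The proof in \cite{AHL} uses the $L^2$ coercivity of $\cL$ and the Wick quantization, which are Hilbert space tools. We use instead that $\cL_1$ is a jump operator with a nonnegative kernel, minus a potential comparable to $\nu$ at infinity. This controls $\Vert\nu f\Vert$ for every $p$.

\medskip
\emph{On the gain of regularity.} Near a velocity $y$, the substitution $v=y+T_yw$ turns the principal part of $\nu(y)^{-1}\cL$ into a stable-like operator, with bounds independent of $y$. The metric $|h|_y$ is that of the paraboloid of \cite{GS}, and the substitution is due to Imbert and Silvestre \cite{IS}. We freeze the kernel on small Euclidean balls and apply a mixed norm version of the Chen--Zhang estimate. The latter is obtained by the transference method of Coifman and Weiss \cite{CW}.

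\medskip
\emph{On the order of the variables.} Free transport is an isometry of $L^p_vL^q_x$, and this is what transference requires. To see what happens in $L^q_xL^p_v$, replace $-\cL$ by $1$. The inverse of $1+v\cdot\D_x$ is an average along rays of direction $v$. Bounding it in $L^q_xL^p_v$ means bounding averages in many directions simultaneously, and a Besicovitch set prevents this when $p\neq q$, as in Fefferman's theorem on the ball multiplier \cite{Fef}. We reduce $\cP$ to this toy model by means of rapidly oscillating functions of $v$.

\subsection{Organization of the article}
Section \ref{secfirst} splits $\cL$, estimates its non-singular parts and proves the gain of weight. Section \ref{secsing} studies the singular parts in the norms $N_m$. The four theorems are proved in Section \ref{secproof}. The appendix contains the integral formulas and the estimates for constant coefficient operators. It does not use Sections \ref{secfirst}--\ref{secproof}.

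\section{First estimates on the linearized collision operator}\label{secfirst}

In the lemmas of this section we allow $1\le p,q\le\infty$. We use the Carleman representation \eqref{carl}, and we put $n=\gamma+2s+1>-2$.

\subsection{Study of $\cL_2$}

The following lemma is a pointwise version of \cite[Lemma 2.1]{AHL}.

\begin{lem}\label{lemL2}
The operator $\cL_2$ has an integral kernel bounded by $C|v-u|^\gamma e^{-c(|v|^2+|u|^2)}$ for some $c>0$. Consequently $\Vert\cL_2f\Vert\lesssim\Vert\seq v^lf\Vert$ for every $l\in\R$.
\end{lem}

\begin{proof}
With $G=\mu^\kappa f$ we have
\[
\cL_2f=\mu^{1-\kappa}\iint B\,(G'_*-G_*)+\mu^{-\kappa}\iint B\,G'_*(\mu'-\mu).
\]
By \eqref{cancel}, the first term has kernel $C\mu^{1-\kappa}(v)|v-u|^\gamma\mu^\kappa(u)$. By \eqref{carl} and \eqref{fubini}, the second has kernel
\[
\frac{\mu^\kappa(u)}{2\mu^{\kappa}(v)}\int_{\alpha^\perp}\frac{\mathfrak b(|\alpha|,|h|)}{|\alpha|\,|h|^{2+2s}}\,\Delta_h\mu(v)\,dh,\qquad\alpha=u-v .
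\]
Here $|h|\le|\alpha|$, and $|\Delta_h\mu(v)|\lesssim|h|^2\sup_{|r|\le1}\seq{v+rh}^2\mu(v+rh)$. Since $h\perp u-v$,
\[
\mu^\kappa(u)\mu^{-\kappa}(v)\mu(v+rh)=\mu^\kappa(u+rh)\,\mu^{1-\kappa}(v+rh).
\]
Moreover $|h|\le|\alpha|$ gives $|u|+|v|\le3(|u+rh|+|v+rh|)$. The second kernel is therefore at most
\[
Ce^{-c(|v|^2+|u|^2)}|\alpha|^{\gamma+2s}\int_{h\perp\alpha,\ |h|\le|\alpha|}|h|^{-2s}dh\lesssim|\alpha|^{\gamma+2}e^{-c(|v|^2+|u|^2)} .
\]
This proves the kernel bound, with a smaller $c$. As $\gamma>-3$, Schur's lemma gives the last assertion.
\end{proof}

\subsection{Splitting of $\cL_1$}

Set
\[
K(v,h)=\frac1{|h|^{3+2s}}\int_{h^\perp}\mathfrak b(|\alpha|,|h|)\,\mu(v+\alpha)\,d\alpha,\qquad \Theta=v\cdot h+\frac{|h|^2}2,\qquad a=\frac{v\cdot h}{|h|}.
\]
The kernel $K$ is even in $h$ and invariant under simultaneous rotations of $v$ and $h$. For $\alpha\perp h$ we have $\mu(v+\alpha+h)=e^{-\Theta}\mu(v+\alpha)$. Hence
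\begin{gather}
K(v+h,-h)=e^{-\Theta}K(v,h),\label{balance}\\
\cL_1f(v)=\mathrm{p.v.}\int K(v,h)\big(e^{-\kappa\Theta}f(v+h)-e^{-\Theta}f(v)\big)\,dh .\label{L1}
\end{gather}
We write
\begin{equation}\label{split}
\cL_1=-\cA+\cR+\cG-V_\kappa,
\end{equation}
where
\begin{align*}
\cA f&=-\frac12\int_{|h|\le1}K\,\Delta_hf\,dh,& \cR f&=\int_{|h|\le1}K\,(e^{-\kappa\Theta}-1)\,d_hf\,dh,\\
\cG f&=\int_{|h|>1}Ke^{-\kappa\Theta}\,d_hf\,dh,& V_\kappa(v)&=\mathrm{p.v.}\int K\,(e^{-\Theta}-e^{-\kappa\Theta})\,dh .
\end{align*}

\begin{lem}\label{lemK}
Let $\D_v^k$ be a derivative of order $k\geq0$. For some $c>0$,
\begin{align}
|\D_v^kK|&\lesssim\seq v^n|h|^{-3-2s}\seq a^{|n|+k}e^{-a^2/2},\label{K1}\\
K&\gtrsim\seq v^n|h|^{-3-2s}&&\text{if }|h|\le1,\ |a|\le1,\label{K2}\\
Ke^{-\kappa\Theta}&\lesssim\seq v^n|h|^{-3-2s}e^{-c(a^2+|h|^2)},\label{K3}\\
|\D_v^kK|&\lesssim\nu(y)\seq y\,|h|_y^{-3-2s}&&\text{if }|v-y|\le3,\label{K4}\\
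K|e^{-\kappa\Theta}-1|&\lesssim\nu(y)\seq y\,|h|\,|h|_y^{-3-2s}&&\text{if }|v-y|\le3,\ |h|\le1.\label{K5}
\end{align}
\end{lem}

\begin{proof}
Let $v^\perp$ be the projection of $v$ on $h^\perp$, so that $|v+\alpha|^2=a^2+|v^\perp+\alpha|^2$. Since $n>-2$,
\[
\int_{h^\perp}|\alpha|^ne^{-|v^\perp+\alpha|^2/4}d\alpha\lesssim\seq{v^\perp}^n\lesssim\seq v^n\seq a^{|n|}.
\]
This gives \eqref{K1}. For \eqref{K2}, restrict the integral defining $K$ to $\{|v^\perp+\alpha|\le2,\ |\alpha|\ge1\}$. This set has area at least $3\pi$, and on it $|\alpha|\approx\seq v$.

Estimate \eqref{K3} follows from \eqref{K1} and the identity
\[
\tfrac12a^2+\kappa\Theta=\tfrac{1-\kappa}2a^2+\tfrac\kappa2(a+|h|)^2 .
\]
For \eqref{K4}, note that $|h|\seq a=|h|_v\approx|h|_y$. For \eqref{K5}, use in addition $|e^{-\kappa\Theta}-1|\lesssim|h|\seq ae^{|a|}$ when $|h|\le1$.
\end{proof}

These bounds will be integrated in polar coordinates, using
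\begin{equation}\label{sphere}
\int_{\mathbb S^2}e^{-c(v\cdot\omega)^2}d\omega\approx\big|\{\omega\in\mathbb S^2:\ 0\le v\cdot\omega\le1\}\big|\approx\seq v^{-1}.
\end{equation}

\subsection{Relatively bounded terms and the gain of weight}

\begin{lem}\label{lemV}
We have $\Vert\cG f\Vert\lesssim\Vert\nu f\Vert$. Moreover there are $c,C>0$ such that
\[
c\,\nu-C\seq v^\gamma\le V_\kappa\le C\nu .
\]
\end{lem}

\begin{proof}
By \eqref{K3} and \eqref{sphere}, $\int_{|h|>1}Ke^{-\kappa\Theta}dh\lesssim\nu(v)$. Put $u=v+h$, so that $u\cdot h/|h|=a+|h|$. For $|h|>1$, \eqref{K3} and Peetre's inequality bound $Ke^{-\kappa\Theta}/\nu(u)$ by both
\[
C\seq ve^{-c(a^2+|h|^2)}\qquad\text{and}\qquad C\seq ue^{-c((a+|h|)^2+|h|^2)} .
\]
Schur's lemma and \eqref{sphere} give the estimate for $\cG$.

Let $\Gamma(\Theta)=\kappa e^{-\Theta}+1-\kappa-e^{-\kappa\Theta}$. By convexity, $\Gamma(\Theta)>0$ for $\Theta\ne0$. We have
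\[
V_\kappa=\int K\,\Gamma(\Theta)\,dh-(1-\kappa)\iint B\,(\mu'_*-\mu_*),
\]
and the last term is $O(\seq v^\gamma)$ by \eqref{cancel}. On the set $\{1/2\le|h|\le1,\ 0\le a\le1\}$ we have $1/8\le\Theta\le3/2$. The lower bound thus follows from \eqref{K2} and \eqref{sphere}.

For the upper bound, use $\Gamma\lesssim|h|^2\seq a^2e^{|a|}$ if $|h|\le1$, and $\Gamma\le1+e^{-\Theta}$ if $|h|>1$. By \eqref{K1} and \eqref{sphere}, only the term $e^{-\Theta}$ remains to be estimated. It equals
\[
\iint B\,\mu_*\un_{|v-v_*|\sin(\theta/2)>1}\lesssim\int|v-v_*|^{\gamma+2s}\mu_*\,dv_*\lesssim\nu(v).\qedhere
\]
\end{proof}

\begin{prop}\label{propweight}
Let $1<p,q<\infty$ and $l\in\R$. For every Schwartz function $f$,
\[
\Vert\nu f\Vert\lesssim\Vert(\cT-\cL)f\Vert+\Vert\seq v^lf\Vert .
\]
\end{prop}

\begin{proof}
Restricting \eqref{L1} to $|h|>\eps$ defines an operator
\[
\cL^\eps_\kappa f(v)=\int k^\eps_\kappa(v,u)f(u)\,du-\lambda^\eps(v)f(v).
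\]
Here $k_\kappa^\eps\ge0$, the function $\lambda^\eps\geq0$ does not depend on $\kappa$, and $k^\eps_\kappa(u,v)=k^\eps_{1-\kappa}(v,u)$ by \eqref{balance}.

For fixed $v$, the operator $\cT$ generates a group of isometries of $X$. Hence $\lambda\Vert g\Vert_X\le\Vert(\cT+\lambda)g\Vert_X$ for $\lambda\ge0$. With $F(v)=\Vert f(\cdot,v)\Vert_X$ we obtain the Kato-type inequality
\[
-\cL^\eps_\kappa F(v)\le\norm{(\cT-\cL_\kappa^\eps)f(\cdot,v)}_X .
\]
Let $1/p+1/p'=1$, $W=\nu^{1/p'}$ and $H=WF$. Multiply by $WH^{p-1}=(\nu F)^{p-1}$, integrate in $v$, and use Young's inequality in the form
\[
W(v)H(v)^{p-1}F(u)\le\frac{W(v)}{W(u)}\Big(\frac{H(v)^p}{p'}+\frac{H(u)^p}p\Big).
\]
This gives
\begin{equation}\label{kato}
\int H^p\Big(-\frac1{p'}W\cL^\eps_\kappa(W^{-1})-\frac1pW^{-1}\cL^\eps_{1-\kappa}W\Big)dv\le\norm{(\cT-\cL^\eps_\kappa)f}\,\Vert\nu f\Vert^{p-1}.
\end{equation}
By Taylor's formula, the evenness of $K$ and \eqref{K1}, the part $|h|\le\eps$ of \eqref{L1} is at most $C\eps^{2-2s}\nu(v)$ times the $C^2$ norm of the function on $B(v,1)$. We may therefore let $\eps\to0$ in \eqref{kato}.

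For any real $k$, Lemma \ref{lemK} gives $|(-\cA+\cR+\cG)\seq v^k|\lesssim\nu\seq v^{k-1}$, and the same holds with $1-\kappa$ in place of $\kappa$. The limit of the bracket in \eqref{kato} is thus
\[
\frac1{p'}V_\kappa+\frac1pV_{1-\kappa}+O(\nu\seq v^{-1}).
\]
By Lemma \ref{lemV}, this is at least $c\nu-C\un_{|v|\le C}$. Since $\nu H^p=(\nu F)^p$, we get
\[
\Vert\nu f\Vert^p\lesssim\norm{(\cT-\cL_1)f}\,\Vert\nu f\Vert^{p-1}+\Vert\seq v^lf\Vert^p .
\]
Young's inequality and Lemma \ref{lemL2} complete the proof.
\end{proof}

\section{Singular parts}\label{secsing}

In this section $1<p,q<\infty$ and all functions are Schwartz functions. For the rest of the paper we fix $s'$ with $s<s'<\min(1,2s)$. In particular $1+s'>2s$.

\subsection{Properties of the anisotropic norms}

In the variable $w=T_y^{-1}(v-y)$, the norm $\Vert\cdot\Vert_{m,y}$ is $\seq y^{-1/p}$ times the norm of the Bessel potential space $H^{m,p}(\R^3;X)$. If $Y$ is a UMD space, such as $X$ or $L^p_v(X)$, the spaces $H^{m,p}(\R^d;Y)$ form a complex interpolation scale and coincide with $W^{m,p}(\R^d;Y)$ for integer $m$; see \cite[Section 5.6]{HNVW}. Since $|T_y|\le1$ and $|T_y^{-1}|=\seq y$, interpolation from integer orders gives, for $0\le m\le2$,
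\begin{gather}
\Vert\phi g\Vert_{m,y}\lesssim\Vert\phi\Vert_{C^2(\R^3_v)}\Vert g\Vert_{m,y},\qquad \Vert g\Vert_{m,y}\approx\Vert g\Vert_{m,y'}\ \text{ if }|y-y'|\lesssim1,\label{S1}\\
\norm{\seq{D_v}^mg}\lesssim\seq y^m\Vert g\Vert_{m,y},\qquad \Vert d_hg\Vert\lesssim\min(1,|h|_y)^{s'}\Vert g\Vert_{s',y}.\label{S2}
\end{gather}

If $\tilde\chi$ is another cutoff function, then $\tilde\chi_yf=c\int_{|y'-y|\le C}\tilde\chi_y\chi_{y'}f\,dy'$. By \eqref{S1}, different choices of $\chi$ in \eqref{defN} therefore give equivalent norms. We also have
\begin{equation}\label{interp}
N_0(f)\approx\Vert\nu f\Vert,\qquad N_0(f)\lesssim N_{s'}(f)\le\eps N_{2s}(f)+C_\eps N_0(f)\quad(\eps>0).
\end{equation}
From now on $0\le\tilde\chi\le1$ equals $1$ on $B(0,3)$ and is supported in $B(0,4)$, and $\tilde f_y=\tilde\chi_yf$. Local estimates will be summed by means of $\Vert g\Vert^p=c\int\Vert\un_{B(y,1)}g\Vert^pdy$.

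\subsection{Study of the principal term $\cA$ and of $\cR$}

\begin{lem}\label{lemvar}
Suppose that $|\D_v^kH(v,h)|\le\seq y|h|_y^{-3-2s}$ for $k\le4$ and $|v-y|\le3$. Then
\[
\Big\Vert\un_{B(y,2)}\int H(v,h)\,\Delta_hg\,dh\Big\Vert\lesssim\Vert g\Vert_{2s,y}.
\]
\end{lem}

\begin{proof}
Multiply $H$ by a cutoff function in $v$ and apply Fourier inversion. On $B(y,2)$ this gives
\[
H(v,h)=\int e^{iv\cdot\zeta}H_\zeta(h)\,d\zeta,\qquad|H_\zeta(h)|\lesssim\seq\zeta^{-4}\seq y|h|_y^{-3-2s}.
\]
After the substitution $h=T_yz$, Lemma \ref{lemlevy} applies to each $H_\zeta$. We then integrate in $\zeta$.
\end{proof}

Let $\cA_y$ be defined like $\cA$, with $K(y,h)$ in place of $K(v,h)$.

\begin{prop}\label{propA}
The following estimates hold.
\begin{enumerate}
\item[(i)] $\Vert\cA f\Vert\lesssim N_{2s}(f)$ and $\Vert(\cL+\cA)f\Vert\lesssim N_{s'}(f)$.
\item[(ii)] If $\chi$ is supported in $B(0,1)$, then $\int\Vert[\cA,\chi_y]f\Vert^pdy\lesssim N_{s'}(f)^p$.
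\item[(iii)] If $g$ is supported in $|v-y|\le\delta\le1$, then, uniformly in $\delta$,
\[
\Vert(\cA-\cA_y)g\Vert\lesssim\delta\,\nu(y)\Vert g\Vert_{2s,y}+\delta^{-2s}\nu(y)\Vert g\Vert .
\]
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{S2} and the substitution $h=T_yz$,
\begin{equation}\label{sub}
\int_{|h|\le1}\frac{\seq y|h|}{|h|_y^{3+2s}}\Vert d_hg\Vert\,dh\lesssim\Vert g\Vert_{s',y}\int\frac{\min(1,|z|)^{1+s'}}{|z|^{3+2s}}dz\lesssim\Vert g\Vert_{s',y}.
\end{equation}

(i) On $B(y,1)$ we may replace $f$ by $\tilde f_y$ in $\cA f$ and $\cR f$. Lemma \ref{lemvar} with \eqref{K4}, and \eqref{sub} with \eqref{K5}, give
\[
\Vert\un_{B(y,1)}\cA f\Vert\lesssim\nu(y)\Vert\tilde f_y\Vert_{2s,y},\qquad\Vert\un_{B(y,1)}\cR f\Vert\lesssim\nu(y)\Vert\tilde f_y\Vert_{s',y}.
\]
Take $L^p$ norms in $y$. The other terms of $\cL+\cA$ are covered by Lemmas \ref{lemL2} and \ref{lemV}.

(ii) Since $K$ is even in $h$, for a function $\phi$ of $v$ we have
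\begin{equation}\label{comm}
[\cA,\phi]f=f\,\cA\phi-\int_{|h|\le1}K\,d_h\phi\,d_hf\,dh .
\end{equation}
For $\phi=\chi_y$ this expression is supported in $B(y,2)$, and $f$ may be replaced by $\tilde f_y$. We have $|d_h\chi_y|\lesssim|h|$, and $|\cA\chi_y|\lesssim\nu(y)$ by \eqref{K4}. So \eqref{K4} and \eqref{sub} give $\Vert[\cA,\chi_y]f\Vert\lesssim\nu(y)\Vert\tilde f_y\Vert_{s',y}$.

(iii) On $B(y,2\delta)$, write
\[
K(v,h)-K(y,h)=(v-y)\cdot\int_0^1\D_vK(y+r(v-y),h)\,dr
\]
and apply Lemma \ref{lemvar} and \eqref{K4}. This gives the first term. Outside $B(y,2\delta)$, only $|h|\ge\delta$ and $|v-y|\le2$ contribute. Since $|h|_y\ge|h|$, we have $\int_{|h|\ge\delta}\seq y|h|_y^{-3-2s}dh\lesssim\delta^{-2s}$, which gives the second term.
\end{proof}

\subsection{Study of the velocity derivatives}

The symbol $\seq{v\wedge\eta}^{2s}$ does not satisfy the usual $S^{2s}_{1,0}$ estimates near the directions $\eta\parallel v$. We handle the corresponding operator by comparing it with an average of rotations.

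\begin{prop}\label{propv}
We have
\[
\norm{\seq v^\gamma\seq{D_v}^{2s}f}+\norm{\seq v^\gamma\seq{v\wedge D_v}^{2s}f}\lesssim N_{2s}(f).
\]
\end{prop}

\begin{proof}
From $\seq\zeta^{2s}-1=c_s\int_0^\infty e^{-r}(1-e^{-r|\zeta|^2})r^{-1-s}dr$ and the formula for the heat kernel, we get
\[
\seq\zeta^{2s}=1+\int_{\R^3}(1-\cos z\cdot\zeta)J(z)\,dz,\qquad0\le J(z)\lesssim|z|^{-3-2s}e^{-|z|/2},
\]
with $J$ radial. Let $F(v)=\Vert f(\cdot,v)\Vert_X$. On $B(y,1)$,
\[
\norm{\seq{D_v}^{2s}(f-\tilde f_y)}_X\le(J\un_{|z|\ge1})*F .
\]
Together with \eqref{S2}, this bounds the first term of the proposition.

For the second term, the identity $z\cdot(v\wedge\eta)=(z\wedge v)\cdot\eta$ gives
\begin{equation}\label{wedge}
\seq{v\wedge D_v}^{2s}f(v)=f(v)-\frac12\int J(z)\,\Delta_{z\wedge v}f(v)\,dz .
\end{equation}
For $v\in B(y,1)$ we split this integral at $|z|=\seq y^{-1}$.

\emph{Step 1: large $z$.} This part has $X$ norm at most $C\seq v^{2s}F(v)+I(v)$, where
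\[
I(v)=\int_{2\seq v|z|\ge1}J(z)F(v+z\wedge v)\,dz .
\]
The linear map $v\mapsto u=v+z\wedge v$ has determinant $\seq z^2$, and $|v|\le|u|\le\seq z|v|$. H\"older's inequality in $z$, followed by this change of variables, gives
\begin{align*}
\int\seq v^{\gamma p}I^pdv&\lesssim\iint_{2\seq v|z|\ge1}\seq v^{\gamma p+2s(p-1)}J(z)F(v+z\wedge v)^p\,dz\,dv\\
&\lesssim\int\seq u^{\gamma p+2s(p-1)}F(u)^p\int_{2\seq u|z|\ge1}\seq z^CJ(z)\,dz\,du\lesssim\Vert\nu f\Vert^p .
\end{align*}

\emph{Step 2: small $z$.} Here $|z\wedge v|\le2$, so we may replace $f$ by $g=\tilde f_y$. Write $z=r\omega/\seq y$ with $\omega\in\mathbb S^2$, and let $Zv=\omega\wedge v/\seq y$. Then $J(z)dz=\seq y^{2s}m(r)r^{-1-2s}dr\,d\omega$ with $|m|\le C$. It therefore suffices to prove, uniformly in $\omega$, that
\begin{equation}\label{small}
\Big\Vert\int_0^1\big(g\circ(I+rZ)+g\circ(I-rZ)-2g\big)\frac{m(r)\,dr}{r^{1+2s}}\Big\Vert\lesssim\Vert g\Vert_{2s,y}.
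\end{equation}
In the two interpolations below, the operators are first composed with a cutoff function equal to $1$ on $B(y,4)$ and supported in $B(y,5)$. By \eqref{S1}, the endpoint bounds are then needed only for functions supported in $B(y,5)$.

Let $S_rg=g\circ e^{rZ}$. Since $e^{rZ}$ is a rotation, $S_r$ is a group of isometries. For $|r|\le1$ and $0\le\lambda\le1$, put $M_\lambda=(1-\lambda)e^{rZ}+\lambda(I+rZ)$. This matrix fixes $\omega$, and acts on $\omega^\perp\simeq\mathbb C$ as a number with real part at least $\cos1$. So $|M_\lambda^{-1}|\le2$. Also $|\D_\lambda M_\lambda|\le r^2\seq y^{-2}$, so that $|\D_\lambda M_\lambda v|_y\lesssim r^2$ whenever $M_\lambda v\in B(y,5)$. Integrating in $\lambda$, we get
\[
\Vert g\circ(I+rZ)-S_rg\Vert\lesssim r^2\Vert g\Vert_{1,y}.
\]
The left-hand side is also $\lesssim\Vert g\Vert$. By interpolation it is $\lesssim|r|^{2s'}\Vert g\Vert_{s',y}$. As $s'>s$, we may replace $g\circ(I\pm rZ)$ by $S_{\pm r}g$ in \eqref{small}.

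\emph{Step 3: rotations.} Since $Zy\perp y$, we have $|Zv|_y+|Z^2v|_y\lesssim1$ on $B(y,5)$. Hence the generator $\Omega=Zv\cdot\D_v$ of $S_r$ satisfies
\[
\Vert\Omega g\Vert+\Vert\Omega^2g\Vert\lesssim\Vert g\Vert_{2,y}.
\]
Let $\phi\in C_0^\infty(\R)$ equal $1$ on $[-2,2]$, and set $Ug(\rho)=\phi(\rho)S_\rho g$. Then
\[
\Vert Ug\Vert_{H^{k,p}(\R;L^p_v(X))}\lesssim\Vert g\Vert_{k,y}
\]
for $k=0$ and $k=2$, and so for $k=2s$. Apply Lemma \ref{lemlevy} to $Ug$ in the variable $\rho$, with the kernel $m(r)r^{-1-2s}\un_{0<r<1}$. For $|\rho|\le1$ and $0<r<1$ we have
\[
\Delta_r(Ug)(\rho)=S_\rho(S_r+S_{-r}-2)g .
\]
Since $S_\rho$ is an isometry, \eqref{small} follows.
\end{proof}

\section{Proof of the main results}\label{secproof}

\subsection{Hypoelliptic estimates: proof of Theorems \ref{thmain} and \ref{thtime}}\label{sechypo}

\emph{Step 1: the frozen operator.} We claim that, uniformly in $y$,
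\begin{equation}\label{frozen}
\nu(y)\Vert g\Vert_{2s,y}+\nu(y)^{1-\beta}\norm{|T_yD_x|^\beta g}\lesssim\Vert(\cT+\cA_y)g\Vert+\nu(y)\Vert g\Vert .
\end{equation}
Set $v=y+T_yw$, $x=T_y\tilde x/\nu(y)$ and $t=\tilde t/\nu(y)$. All norms are multiplied by the same constant. The operator $|T_yD_x|$ becomes $\nu(y)|D_{\tilde x}|$, and $\cT$ becomes $\nu(y)\cT_c$ with $c=T_y^{-1}y$, in the notation of Proposition \ref{propmodel}. Up to a uniformly bounded operator, $\nu(y)^{-1}\cA_y$ becomes the operator $A_j$ of \eqref{Aj}, where
\[
j(z)=\frac{K(y,T_yz)}{\nu(y)\seq y}\quad(|z|\le1),\qquad j(z)=|z|^{-3-2s}\quad(|z|>1).
\]
This follows from \eqref{K4}, which also gives $j\lesssim|z|^{-3-2s}$.

Let $e=y/|y|$, or any unit vector if $y=0$. If $|z|\le1$ and $|z\cdot e|\le|z|/2$, then $h=T_yz$ satisfies $|y\cdot h|\le|z|/2\le|h|\le|z|$. So $j(z)\gtrsim|z|^{-3-2s}$ by \eqref{K2}. Proposition \ref{propmodel} now gives \eqref{frozen}.

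\emph{Step 2: summation.} By Proposition \ref{propA}(iii), there is $\delta\in(0,1)$, independent of $y$, such that \eqref{frozen} holds with $\cA$ in place of $\cA_y$ for all $g$ supported in $B(y,\delta)$. Choose $\chi$ supported in $B(0,\delta)$ and take $g=\chi_yf$. The right-hand side is then bounded by
\[
\Vert\chi_y(\cT+\cA)f\Vert+\Vert[\cA,\chi_y]f\Vert+\nu(y)\Vert\chi_yf\Vert .
\]
On the support of $\chi_y$ we have $|T_v\xi|\approx|T_y\xi|$, so Lemma \ref{lemquad} allows us to replace $|T_yD_x|^\beta$ by $|T_vD_x|^\beta$. Taking $L^p$ norms in $y$ and using Proposition \ref{propA}(i)--(ii), we get
\[
N_{2s}(f)+\norm{\nu^{1-\beta}|T_vD_x|^\beta f}\lesssim\Vert(\cT-\cL)f\Vert+N_{s'}(f).
\]
All these quantities are finite. We absorb the last term by \eqref{interp} and Proposition \ref{propweight}. Since $\Vert\cL f\Vert\lesssim N_{2s}(f)$, we conclude that
\begin{equation}\label{core}
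\Vert\cT f\Vert+N_{2s}(f)+\norm{\nu^{1-\beta}|T_vD_x|^\beta f}\lesssim\Vert(\cT-\cL)f\Vert+\Vert\seq v^lf\Vert .
\end{equation}
For $l\le\gamma+2s$ the right-hand side is $\lesssim\Vert\cT f\Vert+N_{2s}(f)$, which proves the equivalence in both theorems. The velocity terms in \eqref{main} and \eqref{maint} are controlled by \eqref{interp} and Proposition \ref{propv}.

\emph{Step 3: derivatives in $x$ and $t$.} We have $\nu^{1-\beta}=\seq v^{\frac{\gamma+2s}{1+2s}}$. By \eqref{Ty}, both $|\xi|$ and $|v\wedge\xi|$ are at most $\seq v|T_v\xi|$. So \eqref{core} and Lemma \ref{lemquad}, applied for each fixed $v$, control all the terms with weight $\seq v^{\frac\gamma{1+2s}}$.

Next, \eqref{moment} gives for each $v$
\[
\nu^{1-\beta}\norm{|\cT|^\beta f}_X\lesssim\Vert\cT f\Vert_X+\nu\Vert f\Vert_X ,
\]
where $|\cT|$ has symbol $|v\cdot\xi|$ or $|\tau+v\cdot\xi|$. The remaining term in each theorem now follows from Lemma \ref{lemquad}. In the stationary case we use
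\[
|\xi|^2=|T_v\xi|^2+\seq v^{-2}(v\cdot\xi)^2 ,
\]
and in the time dependent case we use
\[
\seq v^{-4}\tau^2\le2|T_v\xi|^2+2(\tau+v\cdot\xi)^2 .
\]
Theorems \ref{thmain} and \ref{thtime} are proved.\qed

\subsection{Optimality of the exponents: proof of Theorem \ref{thopt}}

Let $(e_1,e_2,e_3)$ be the canonical basis, and fix a nonzero $\varphi\in C_0^\infty(B(0,1))$. For $R\ge2$ and $\lambda\ge1$, put $y=Re_3$ and
\[
g(v)=\varphi(w),\qquad w=\lambda T_y^{-1}(v-y).
\]
By Proposition \ref{propA}(i) and \eqref{S1}, $\Vert\cL g\Vert_{L^p}\lesssim\nu(y)\lambda^{2s}\Vert g\Vert_{L^p}$. Take $(\tau,\xi)$ with
\[
|T_y\xi|\le\nu(y)\lambda^{1+2s},\qquad\tau=-y\cdot\xi,
\]
and with $\tau=0$ in the stationary case. Then $|\tau+v\cdot\xi|\le\nu(y)\lambda^{2s}$ on the support of $g$.

Suppose that $\Vert\seq v^k\Lambda^mf\Vert$ is bounded by a constant times the right-hand side of \eqref{main} or \eqref{maint}. Apply this bound to
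\[
f=\phi(\eps t,\eps x)\,e^{i(t\tau+x\cdot\xi)}g(v),
\]
where $\phi\ne0$ is a Schwartz function and $t$ is omitted in the stationary case. Rescale $(t,x)$ and let $\eps\to0$. Fatou's lemma gives
\begin{equation}\label{test}
\norm{\seq v^k\Lambda^mg}_{L^p}\lesssim\nu(y)\lambda^{2s}\Vert g\Vert_{L^p},
\end{equation}
where $D_t,D_x$ are replaced by $\tau,\xi$ in $\Lambda$. The choice $m=0$, $\xi=0$, $\lambda=1$, $R\to\infty$ gives $k\le\gamma+2s$. This is the last assertion of the theorem.

\emph{Derivatives in $x$ and $t$.} Put $\rho=\nu(y)\lambda^{1+2s}$. For $\xi=\rho e_1$ we have $\tau=0$, $|\xi|=\rho$, and $|v\wedge\xi|\approx R\rho$ on the support of $g$. In the time dependent case we may also take $\xi=\seq y\rho e_3$, for which $|\xi|\approx R\rho$ and $|\tau|\approx R^2\rho$. So \eqref{test} becomes
\[
R^k\big(R^r\nu(y)\lambda^{1+2s}\big)^m\lesssim\nu(y)\lambda^{2s}.
\]
Here $r=0$ for $|D_x|$ in \eqref{main}, $r=1$ for $|v\wedge D_x|$ and for $|D_x|$ in \eqref{maint}, and $r=2$ for $|D_t|$. Letting $\lambda\to\infty$ gives $m\le\beta$. If $m=\beta$, letting $R\to\infty$ gives
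\[
k\le\frac{\gamma+2s-2sr}{1+2s},
\]
which is the exponent in the corresponding term.

\emph{Derivatives in $v$.} Take $\xi=0$. As $\lambda\to\infty$ we have, pointwise in $w$,
\[
\lambda^{-m}\seq{D_v}^mg\to|T_y^{-1}D_w|^m\varphi,\qquad\lambda^{-m}\seq{v\wedge D_v}^mg\to R^m|e_3\wedge D_w|^m\varphi .
\]
The limits are nonzero, so \eqref{test} and Fatou's lemma force $m\le2s$. Moreover $R^{-m}|T_y^{-1}D_w|^m\varphi\to|D_{w_3}|^m\varphi$ pointwise as $R\to\infty$. For $m=2s$ we thus get $R^{k+2s}\lesssim R^{\gamma+2s}$ for large $R$ in both cases, that is, $k\le\gamma$.\qed

\subsection{Optimality of the spaces: proof of Theorem \ref{thspaces}}

The positive assertions follow from Theorem \ref{thmain} and Fubini's theorem. Both counterexamples are localized near the sphere $|v|=1$. By Lemma \ref{lemK},
\begin{equation}\label{unit}
K(\omega,h)\approx|h|^{-3-2s}\qquad\text{for }|\omega|=1,\ |h|\le1 .
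\end{equation}

\subsubsection{Failure in $L^q_xL^p_v$ for $p\ne q$}

We show that even the first term of \eqref{main} cannot be controlled. Suppose that it can.

\emph{Step 1: approximate eigenfunctions.} Let $\varphi$ be as above. For $\omega\in\mathbb S^2$, $0<\delta<1$ and $\lambda\ge1$, set
\[
g_\omega(v)=\varphi\Big(\frac{v-\omega}\delta\Big)e^{i\lambda v\cdot\omega},\qquad \mathsf a(v,\eta)=\int_{|h|\le1}K(v,h)(1-\cos h\cdot\eta)\,dh .
\]
The number $\rho=\mathsf a(\omega,\lambda\omega)$ does not depend on $\omega$, by rotation invariance. We have $\rho\approx\lambda^{2s}$ by \eqref{unit}, and $|\mathsf a(v,\lambda\omega)-\rho|\lesssim\delta\rho$ on the support of $g_\omega$ by \eqref{K1}.

By \eqref{comm} and Lemma \ref{lemK}, the functions $\cA g_\omega-\mathsf a(v,\lambda\omega)g_\omega$ and $\cR g_\omega$ are bounded by $C_\delta\lambda^{s'}\un_{B(\omega,2)}$. The other parts of $\cL g_\omega$ are $O(\Vert g_\omega\Vert_{L^p})$ in $L^p$, by Lemmas \ref{lemL2} and \ref{lemV}. Hence
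\begin{equation}\label{quasi}
\norm{\rho^{-1}\cL g_\omega+g_\omega}_{L^p}\le\big(C\delta+C_\delta\lambda^{s'-2s}\big)\Vert g_\omega\Vert_{L^p}.
\end{equation}
Also, $e^{-i\lambda v\cdot\omega}\big(\lambda^{-2s}\seq{D_v}^{2s}g_\omega-g_\omega\big)\to0$ in $\cS$ as $\lambda\to\infty$.

\emph{Step 2: a vector valued inequality.} Take finitely many distinct $\omega_k\in\mathbb S^2$ and functions $\phi_k\in\cS(\R^3)$, and let
\[
f=\sum_k\phi_k(\rho x)\,g_{\omega_k}(v).
\]
For small $\delta$, the $g_{\omega_k}$ have disjoint supports and equal $L^p$ norms. By \eqref{quasi},
\[
\rho^{-1}\cP f=\sum_k\big((1+\omega_k\cdot\D)\phi_k\big)(\rho x)\,g_{\omega_k}(v)+E .
\]
The norm of $E$ is at most $(C'\delta+C'_\delta\lambda^{s'-2s})\rho^{-3/q}\Vert g_{\omega_1}\Vert_{L^p}$, where $C'$ and $C'_\delta$ depend on the $\phi_k$. Insert $f$ in the assumed estimate and divide by $\rho^{1-3/q}\Vert g_{\omega_1}\Vert_{L^p}$. Letting $\lambda\to\infty$ and then $\delta\to0$, we find
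\[
\norm{(\phi_k)_k}_{L^q(\ell^p)}\le C\norm{\big((1+\omega_k\cdot\D)\phi_k\big)_k}_{L^q(\ell^p)},
\]
with $C$ independent of the family. By continuity, the $\omega_k$ need not be distinct.

The inverse of $1+\omega_k\cdot\D$ on $\cS$ is $M_kG(x)=\int_0^\infty e^{-r}G(x-r\omega_k)\,dr$. Therefore
\begin{equation}\label{vector}
\norm{(M_kG_k)_k}_{L^q(\ell^p)}\le C\norm{(G_k)_k}_{L^q(\ell^p)} .
\end{equation}
By monotone convergence, the $G_k$ may be indicator functions of bounded open sets.

\emph{Step 3: a Besicovitch set.} We use the following result \cite[Chapter X, Theorem 1]{Ste}. For every $\eps>0$ there are an integer $N$ and $2^N$ plane rectangles $R_k$ of size $1\times2^{-N}$, with long sides parallel to unit vectors $u_k$, such that $|\bigcup R_k|<\eps$ and the translates $\tilde R_k=R_k+2u_k$ are pairwise disjoint. We take these rectangles open and multiply them by $(0,1)$ to obtain subsets of $\R^3$. Then
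\[
\Vert(\un_{\tilde R_k})_k\Vert_{L^q(\ell^p)}=\Vert(\un_{R_k})_k\Vert_{L^p(\ell^p)}=1 .
\]

If $q<p$, take $\omega_k=u_k$ and $G_k=\un_{R_k}$. Then $M_kG_k\ge e^{-3}\un_{\tilde R_k}$. By \eqref{vector} and H\"older's inequality on $\bigcup R_k$, we get $e^{-3}\le C\eps^{1/q-1/p}$.

If $q>p$, take $\omega_k=-u_k$ and $G_k=\un_{\tilde R_k}$. Then $M_kG_k\ge e^{-3}\un_{R_k}$, and in the same way $e^{-3}\le C\eps^{1/p-1/q}$.

Both inequalities are false for small $\eps$.

\subsubsection{Failure in $L^p_vL^q_x$ at the endpoints}

Suppose that $p$ or $q$ belongs to $\{1,\infty\}$. This includes the remaining cases of (ii). We show that the second term of \eqref{main} cannot be controlled, by an argument in the spirit of de Leeuw and Mirkil \cite{LM}. Suppose that it can.

\emph{Step 1: rescaling.} Take $f(x,v)=u(x,w)$, where $w=\lambda(v-e_3)$ and $u\in C_0^\infty(\R^6)$. We compute norms in the variables $(x,w)$. By \eqref{unit}, along some sequence $\lambda\to\infty$ the bounded functions $|z/\lambda|^{3+2s}K(e_3,z/\lambda)\un_{|z|\le\lambda}$ converge weak-$*$ to a limit $|z|^{3+2s}j(z)$, where $j\approx|z|^{-3-2s}$.

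The functions $\lambda^{-2s}\cA_{e_3}f$ are uniformly Lipschitz in $(x,w)$ and converge pointwise to $A_ju$, with $A_j$ as in \eqref{Aj}. By \eqref{K1}, they differ from $\lambda^{-2s}\cA f$ by $O(1/\lambda)$ on bounded sets, and
\[
|\lambda^{-2s}\cA f|\le C_u\seq w^{-3-2s}\un_{|x|\le C_u}.
\]
Hence $\lambda^{-2s}\cA f\to A_ju$ in norm. By \eqref{K5}, the norm of $\cR f$ is $O(\lambda^{s'})$. All other terms on the right-hand side of \eqref{main} are $O(1)$. On the left-hand side we use pointwise convergence and Fatou's lemma. We obtain
\begin{equation}\label{limit}
\norm{|e_3\wedge D_w|^{2s}u}\le C\Vert A_ju\Vert .
\end{equation}
By approximation, \eqref{limit} extends to $u=k*_wu_0$ with $k\in L^1(\R^3)$ and $u_0\in C_0^\infty(\R^6)$.

\emph{Step 2: a discontinuous multiplier.} Let $\psi(\eta)\approx|\eta|^{2s}$ be the symbol of $A_j$, and put $m(\eta)=|e_3\wedge\eta|^{2s}/\psi(\eta)$. Both operators in \eqref{limit} map $\cS(\R^3)$ into $L^1$, so their symbols are locally Fourier transforms of $L^1$ functions.

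Let $\zeta\in C_0^\infty(\R^3)$ equal $1$ near $0$, and set $\zeta_M(\eta)=\zeta(\eta/M)-\zeta(M\eta)$. By Wiener's lemma, $\zeta_M/\psi$ and $\zeta_Mm$ are Fourier transforms of $L^1$ functions. Write $\zeta_Mm=\hat k_M$. The kernels of $\zeta_M(D)$ are bounded in $L^1$, so \eqref{limit} gives
\[
\Vert k_M*_wu_0\Vert\le C\Vert u_0\Vert,
\]
with $C$ independent of $M$.

If $p\in\{1,\infty\}$, take $u_0=\phi(x)U(w)$. If $q\in\{1,\infty\}$, take $u_0=\phi(\eps w)U(x+w)$ and let $\eps\to0$. In either case $\Vert k_M*U\Vert_{L^r}\le C\Vert U\Vert_{L^r}$ for all $U\in C_0^\infty$, with $r=1$ or $r=\infty$. Thus $\Vert k_M\Vert_{L^1}\le C$.

A subsequence of $k_M$ converges weak-$*$ to a finite measure, whose Fourier transform equals $m$ on $\R^3\setminus\{0\}$. So $m$ has a limit at the origin. But $m=0$ on $\R e_3\setminus\{0\}$, while $m\ge c>0$ on $e_3^\perp\setminus\{0\}$. This contradiction completes the proof of Theorem \ref{thspaces}.\qed

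\appendix
\section{Appendix}

\subsection{Integral representations}

The following three formulas are recalled in the appendix of \cite{AHL}. The Carleman representation reads
\begin{multline}\label{carl}
\iint B\,\Phi(v_*,v',v'_*)\,d\sigma\,dv_*\\
=\int_{\R^3}\frac{dh}{|h|^{3+2s}}\int_{h^\perp}\mathfrak b(|\alpha|,|h|)\,\Phi(v+\alpha+h,\,v+h,\,v+\alpha)\,d\alpha ,
\end{multline}
where $\mathfrak b\approx|\alpha|^{\gamma+2s+1}\un_{|\alpha|\ge|h|}$ and $|h|=|v-v_*|\sin(\theta/2)$. The singular integrals in this paper converge absolutely after symmetrization under $h\mapsto-h$. Truncations in $\theta$ and in $|h|$ both respect this symmetry, so they give the same principal value.

The order of integration is exchanged by
\begin{equation}\label{fubini}
\int_{\R^3}dh\int_{h^\perp}\Phi\,d\alpha=\int_{\R^3}d\alpha\int_{\alpha^\perp}\frac{|h|}{|\alpha|}\,\Phi\,dh .
\end{equation}
Finally, the cancellation lemma of \cite{ADVW} states that, for $G\in\cS(\R^3)$,
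\begin{equation}\label{cancel}
\iint B\,(G'_*-G_*)\,d\sigma\,dv_*=C_{b,\gamma}\int|v-u|^\gamma G(u)\,du .
\end{equation}

\subsection{Fourier multipliers}

\begin{lem}\label{lemquad}
Let $1<q<\infty$, and let $Q_0,Q_1,Q_2$ be nonnegative quadratic forms on $\R^d$ with $Q_0\le Q_1+Q_2$. Then
\[
\norm{Q_0(D)^{\beta/2}g}_{L^q}\le C\Big(\norm{Q_1(D)^{\beta/2}g}_{L^q}+\norm{Q_2(D)^{\beta/2}g}_{L^q}\Big),
\]
where $C$ does not depend on the forms.
\end{lem}

\begin{proof}
Consider the multipliers
\[
\Big(\frac{Q_0}{Q_1+Q_2}\Big)^{\beta/2},\qquad\frac{(Q_1+Q_2)^{\beta/2}}{Q_1^{\beta/2}+Q_2^{\beta/2}} .
\]
Each involves two nonnegative forms, which a linear change of variables makes simultaneously diagonal. Such a change preserves multiplier norms. A nonzero diagonal form $Q\geq0$ satisfies $|\xi^\alpha\D_\xi^\alpha Q^r|\le C_{\alpha,r}Q^r$ off the coordinate hyperplanes, uniformly in its coefficients. The Marcinkiewicz theorem therefore bounds both multipliers uniformly.
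\end{proof}

We also note that, for every $e\in\R^d$,
\begin{equation}\label{moment}
\norm{|e\cdot D|^\beta g}_{L^q}\lesssim\Vert e\cdot\D g\Vert_{L^q}^\beta\Vert g\Vert_{L^q}^{1-\beta}.
\end{equation}
This follows from $|e\cdot D|^\beta g=c_\beta\int_\R(g-g(\cdot+re))|r|^{-1-\beta}dr$.

\subsection{Singular integrals and transference}

Let $\mathbb G$ be either $\R^d$ with its usual dilations, or the Galilean group $\R\times\R^3\times\R^3$ with the law and dilations
\begin{gather*}
(t_1,x_1,w_1)(t_2,x_2,w_2)=(t_1+t_2,\ x_1+x_2+t_1w_2,\ w_1+w_2),\\
\rho\cdot(t,x,w)=(\rho^{2s}t,\ \rho^{1+2s}x,\ \rho w).
\end{gather*}
We write $|g|$ for the Euclidean norm. The next lemma combines classical arguments from \cite{BCP,CW,RS}.

\begin{lem}\label{lemtrans}
Let $\pi$ be a strongly continuous isometric representation of $\mathbb G$ on a space $E=L^p(L^q)$ with $1<p,q<\infty$. Let $(k_\rho)_{\rho>0}$ be a measurable family in $L^1(\mathbb G)$ such that, for some $\epsilon>0$ and all $\rho$ and $g_0$,
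\begin{gather*}
\int k_\rho=0,\qquad\int\seq g^\epsilon|k_\rho|\le C_0,\\
\Vert k_\rho(\cdot\,g_0)-k_\rho\Vert_{L^1}+\Vert k_\rho(g_0\,\cdot)-k_\rho\Vert_{L^1}\le C_0|g_0|^\epsilon .
\end{gather*}
Then the operators
\[
\int_{1/M}^M\int_{\mathbb G}k_\rho(g)\,\pi(\rho\cdot g)\,dg\,\frac{d\rho}\rho,\qquad M>1,
\]
are bounded on $E$ by a constant depending only on $\mathbb G,p,q,\epsilon,C_0$.
\end{lem}

\begin{proof}
After decreasing $\epsilon$, the hypotheses hold with a homogeneous norm $[g]$ in place of $|g|$. Let $k^\rho(g)\,dg$ be the image of $k_\rho(g)\,dg$ under dilation by $\rho$. Put
\[
H=\int_{1/M}^Mk^\rho\,\frac{d\rho}\rho,\qquad T_H\Phi(g)=\int H(g')\Phi(gg')\,dg' .
\]
We must bound $\pi(H)=\int H(g)\pi(g)\,dg$.

Use the cancellation and the moment of the kernel at the smaller scale, and the regularity of the kernel at the larger scale. This bounds the norms of $T_{k^\rho}^*T_{k^{\rho'}}$ and $T_{k^\rho}T_{k^{\rho'}}^*$ on $L^2(\mathbb G)$ by $C\min(\rho/\rho',\rho'/\rho)^\epsilon$. By the Cotlar--Stein lemma, $T_H$ is bounded on $L^2(\mathbb G)$, uniformly in $M$.

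The regularity and moment conditions also give
\[
\int_{[g]\ge C[g_0]}\Big(|k^\rho(gg_0)-k^\rho(g)|+|k^\rho(g_0g)-k^\rho(g)|\Big)dg\lesssim\min\Big(\frac{[g_0]}\rho,\frac\rho{[g_0]}\Big)^\epsilon .
\]
After integration in $d\rho/\rho$, the kernel of $T_H$ satisfies H\"ormander's condition in both variables, uniformly in $M$.

We now use the vector valued Calder\'on--Zygmund theorem on spaces of homogeneous type \cite{BCP,GLY}. It says that if such an operator is bounded on $L^r(\mathbb G;Y)$ for one $r\in(1,\infty)$, where $Y$ is a Banach space, then it is bounded for every such $r$, with norm controlled by the initial norm and the H\"ormander constants. With $Y=\mathbb C$ we get a bound on $L^q(\mathbb G)$, hence on $L^q(\mathbb G;L^q)$ by Fubini's theorem. With $Y=L^q$ we then get a bound on $L^p(\mathbb G;L^q)$, hence on $L^p(\mathbb G;E)$.

It remains to transfer this bound. By approximation in $L^1$, we may assume that $H$ has compact support $\Sigma$. Let $\Omega$ be a homogeneous ball, large enough that $|\Omega\Sigma|\le C|\Omega|$ with $C$ depending only on $\mathbb G$. For $u\in E$ put $\Phi(g)=\un_{\Omega\Sigma}(g)\pi(g)u$. Then $T_H\Phi(g)=\pi(g)\pi(H)u$ for $g\in\Omega$. Since $\pi$ is isometric,
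\[
|\Omega|^{1/p}\Vert\pi(H)u\Vert_E\lesssim|\Omega\Sigma|^{1/p}\Vert u\Vert_E .\qedhere
\]
\end{proof}

\subsection{Constant coefficient operators}

Here $1<p,q<\infty$, and the velocity variable is $w\in\R^d$. For a measurable kernel $j$, set
\begin{equation}\label{Aj}
A_ju=-\frac12\int j(z)\,\Delta_zu\,dz=\psi(D_w)u,\qquad\psi(\eta)=\int(1-\cos z\cdot\eta)\,j(z)\,dz .
\end{equation}
Recall that $\Vert\seq{D_w}^{2s}u\Vert\approx\Vert u\Vert+\Vert|D_w|^{2s}u\Vert$.

\begin{lem}\label{lemlevy}
Let $Y=X$ or $Y=L^p_v(X)$. If $|j(z)|\le|z|^{-d-2s}$, then for Schwartz functions $u$, uniformly in $j$,
\[
\Vert A_ju\Vert_{L^p(\R^d;Y)}\lesssim\norm{|D_w|^{2s}u}_{L^p(\R^d;Y)} .
\]
\end{lem}

\begin{proof}
For a unit vector $\omega$, let $\hat k_\omega(\eta)=(1-\cos\omega\cdot\eta)|\eta|^{-2s}$. A dyadic decomposition in $\eta$ gives, for some $\varphi\in\cS(\R^d)$,
\[
k_\omega=\sum_{i\in\mathbb Z}2^{-2si}\Delta_\omega\big[2^{id}\varphi(2^i\cdot)\big].
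\]
The $i$-th term has mean zero and $L^1$ norm $\lesssim2^{-2si}\min(1,4^i)$. Its moment of order $\epsilon$ and its $L^1$ H\"older seminorm of order $\epsilon$ are larger by a factor at most $C2^{\epsilon|i|}$. So $k_\omega$ satisfies the hypotheses of Lemma \ref{lemtrans} for $\epsilon<\min(s,1-s)$, uniformly in $\omega$. The same is then true of
\[
k_\rho=\int_{\mathbb S^{d-1}}\rho^{d+2s}j(\rho\omega)\,k_\omega\,d\omega .
\]
In polar coordinates, $\psi(\eta)=|\eta|^{2s}\int_0^\infty\hat k_\rho(\rho\eta)\,d\rho/\rho$. Apply Lemma \ref{lemtrans} to the translations in $w$ and let $M\to\infty$.
\end{proof}

For $p=q$ and the time dependent operator, the next estimate is due to Chen and Zhang \cite{CZ}. We deduce the general case from their bounds on the fundamental solution.

\begin{prop}\label{propmodel}
Let $d=3$, $e\in\mathbb S^2$ and $c\in\R^3$. Let $j$ be even, with
\[
C_1^{-1}|z|^{-3-2s}\un_{|z\cdot e|\le|z|/2}\le j(z)\le C_1|z|^{-3-2s}.
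\]
Let $\cT_c=(c+w)\cdot\D_x$ in the stationary case, and $\cT_c=\D_t+(c+w)\cdot\D_x$ in the time dependent case. Then for Schwartz functions $u$,
\[
\norm{|D_w|^{2s}u}+\norm{|D_x|^\beta u}\le C\norm{(\cT_c+A_j+1)u},
\]
where $C$ depends only on $s,p,q,C_1$.
\end{prop}

\begin{proof}
By a rotation we may assume $e=e_3$.

\emph{Step 1: a representation formula.} Let $U_r=e^{-r\cT_c}$ be the free transport group, and set
\[
\pi(r,x',w')u(x,w)=(U_ru)(x-x',w-w'),
\]
where the variable $t$, if present, is not displayed. This is a strongly continuous isometric representation of the Galilean group on $L^p_w(X)$.

Let $p_r(x',w')$ be the density of $(\int_0^rL_{r'}dr',L_r)$, where $L$ is the L\'evy process with exponent $\psi$. Thus
\[
\hat p_r(\xi,\eta)=\exp\Big(-\int_0^r\psi(\eta+r'\xi)\,dr'\Big).
\]
Put $F=(\cT_c+A_j+1)u$. Since $\psi(D_w+rD_x)U_r=U_r\psi(D_w)$, we have $\D_r(e^{-r}p_r*U_ru)=-e^{-r}p_r*U_rF$. Therefore
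\begin{equation}\label{duhamel}
u=\int_0^\infty\!\!\iint e^{-r}p_r(x',w')\,\pi(r,x',w')F\,dx'\,dw'\,dr .
\end{equation}

\emph{Step 2: decomposition into scales.} Choose $0\le\phi\in C_0^\infty((1,2))$ with $\int_0^\infty\phi(\rho^{-2s})\,d\rho/\rho=1$. Define $u_M$ by inserting the factor $\int_{1/M}^M\phi(\rho^{-2s}r)\,d\rho/\rho$ in \eqref{duhamel}. Then $u_M\to u$ in norm.

Let $\Lambda$ be $|D_w|^{2s}$ or $|D_x|^\beta$. Both are homogeneous of degree $2s$ under the dilations, and in \eqref{duhamel} they act on $p_r$. Rescaling gives
\[
\Lambda u_M=\int_{1/M}^M\int_{\mathbb G}k_\rho(g)\,\pi(\rho\cdot g)F\,dg\,\frac{d\rho}\rho,\qquad k_\rho(r,\cdot)=\phi(r)\,e^{-\rho^{2s}r}\Lambda p^\rho_r .
\]
Here $p^\rho_r$ is the density associated with the kernel $\rho^{3+2s}j(\rho z)$, which satisfies the same hypotheses as $j$. We call its symbol $\psi^\rho$.

\emph{Step 3: bounds on $k_\rho$.} We use \cite[Lemma 2.5]{CZ}. It applies to every symmetric L\'evy measure lying between two nondegenerate symmetric $2s$-stable measures. For $0\le\epsilon<2s$ and any derivative $\D^k$ in $(x',w')$, it gives
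\[
\iint\big(1+|x'|^\epsilon+|w'|^\epsilon\big)|\D^kp^\rho_r|\,dx'\,dw'\le C_k\qquad(1\le r\le2),
\]
where $C_k$ depends only on $k$, $\epsilon$ and the two stable measures.

Take $0<\epsilon<\beta$. Writing $\Lambda$ as an integral of second differences, we see that $\Lambda p^\rho_r$ has mean zero and satisfies the same bounds. Moreover $\D_rp^\rho_r=-\psi^\rho(D_{w'}+rD_{x'})p_r^\rho$, and the operator on the right is uniformly bounded from $W^{k+2,1}$ to $W^{k,1}$. Hence, uniformly in $\rho$,
\[
\int k_\rho=0,\qquad\int\seq g^\epsilon|k_\rho|+\int|\nabla k_\rho|\le C,
\]
where $\nabla$ is the Euclidean gradient on $\R^7$.

For small $g_0$, each of $gg_0$ and $g_0g$ has the form $g+\ell(g)$, where $\ell$ is affine with nilpotent linear part and $|\ell(g)|\le2|g_0|\seq g$. Consider the $L^1$ norm of $k_\rho(g+\ell(g))-k_\rho(g)$. The region $|g|\le|g_0|^{-1/2}$ contributes $O(|g_0|^{1/2})$, by the gradient bound. Its complement contributes $O(|g_0|^{\epsilon/2})$, by the moment bound.

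Lemma \ref{lemtrans} thus applies, with exponent $\epsilon/2$, and gives $\Vert\Lambda u_M\Vert\le C\Vert F\Vert$. Since $\Lambda u_M\to\Lambda u$ in the sense of distributions, the proposition follows.
\end{proof}

\end{document}
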